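\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[2-local triple homomorphisms]{2-local triple homomorphisms on C$^*$-algebras and JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that 2-local triple homomorphisms between arbitrary JB$^*$-triples, and in particular between arbitrary C$^*$-algebras, are linear and preserve the triple product. This settles two problems of Burgos, Fern\'andez-Polo, Garc\'es and Peralta, who treated the case in which the domain is a dual space. More generally, a map between JB$^*$-triples which is real homogeneous, nonexpansive and preserves cubes is real linear. The theorem on 2-local triple homomorphisms also holds for real JBW$^*$-triples, but it fails for general real JB$^*$-triples.
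\end{abstract}

\maketitle

\section{Introduction}

A function $T$ from a complex Banach algebra into $\C$ which vanishes at zero and satisfies $T(a)-T(b)\in\sigma(a-b)$ for all $a,b$ is linear and multiplicative. This is the Kowalski--S{\l}odkowski theorem \cite{KS}, the model for many results which deduce linearity from the behaviour of a map on pairs of points. The general notion goes back to \v{S}emrl \cite{Se}. Given a set $\mathcal C$ of maps from $E$ to $F$, we call $T:E\to F$ a \emph{2-local $\mathcal C$ map} if for all $a,b\in E$ some $\Phi_{a,b}\in\mathcal C$ takes the same values as $T$ at $a$ and at $b$. Neither linearity nor continuity of $T$ is assumed.\smallskip

Burgos, Fern\'andez-Polo, Garc\'es and Peralta showed in \cite{BFGP1} that 2-local $^*$-homomorphisms defined on a von Neumann algebra are linear. In \cite{BFGP} they took for $\mathcal C$ the set of \emph{triple homomorphisms}, that is, of linear maps preserving the product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$ of a C$^*$-algebra, or the triple product of a JB$^*$-triple. They raised the following questions.

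\begin{problem}[{\cite[Problems 1.1 and 1.2]{BFGP}}]\label{problem}
Must a 2-local triple homomorphism from one C$^*$-algebra into another be linear? Does the same hold for JB$^*$-triples?
\end{problem}

Their main theorem \cite[Theorem 3.8]{BFGP} gives a positive answer when the domain is a JBW$^*$-triple. Its proof uses the abundance of tripotents in such a space and the Bunce--Wright version of the Mackey--Gleason theorem. A general JB$^*$-triple may have no nonzero tripotent at all.\smallskip

Several neighbouring questions have been answered since. Cabello and Peralta \cite{CP} proved that weak-2-local symmetric maps between C$^*$-algebras are linear, which settles the case of 2-local $^*$-homomorphisms. Their argument needs all the maps $\Phi_{a,b}$ to preserve one and the same involution, which triple homomorphisms need not do. Li, Peralta, Wang and Wang \cite{LPWW} obtained a spherical Kowalski--S{\l}odkowski theorem and applied it to weak-2-local isometries of uniform algebras. Mori \cite{Mo} proved that 2-local surjective isometries are affine on every normed space in which the extreme points of the unit ball span a dense real subspace; this includes unital C$^*$-algebras. Very recently, Tian and Xu \cite{TX} and Huang, Li and Li \cite{HLL} proved that 2-local derivations on C$^*$-algebras are derivations, and \cite{TX} also treats 2-local automorphisms of separable C$^*$-algebras. As far as we know, Problem \ref{problem} has remained open.\smallskip

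We answer both questions in Problem \ref{problem} affirmatively, with no restriction on the domain or the range (Theorem \ref{t 2-local} and Corollary \ref{c algebras}). Much less than 2-locality is needed. Theorem \ref{t main} states that a map $T:E\to F$ between JB$^*$-triples is real linear as soon as
\begin{equation}\label{eq admissible}
T(sx)=sT(x),\qquad \|T(x)-T(y)\|\le\|x-y\|,\qquad T\{x,x,x\}=\{Tx,Tx,Tx\}
\end{equation}
for all $x,y\in E$ and $s\in\R$. None of these conditions can be omitted, and the Lipschitz constant $1$ cannot be raised to $1+\varepsilon$. The same theorem applies to 2-local linear isometries (Corollary \ref{c isometries}) and to 2-local real linear triple homomorphisms (Theorem \ref{t real linear}). For real JB$^*$-triples we show that the theorem of \cite{BFGP} survives (Theorem \ref{t real JBW}), whereas the answer to Problem \ref{problem} becomes negative (Example \ref{e Aarnes}).\smallskip

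We use the range tripotent $e\in F^{**}$ of $T(x)$ in place of the missing tripotents of $E$. We first show that the self-adjoint Peirce-2 component of $T$ with respect to $e$ is real linear. From this we deduce that $T(x+y)-T(x)-T(y)$ is orthogonal to $T(x)$, and a symmetry argument finishes the proof. The first step develops the idea, found in \cite{CP}, of comparing several rotations of the space of hermitian elements. It also uses two classical devices: averaging a Lipschitz map over translations (see \cite[Chapter 7]{BL}), and eliminating unknown functions by finite differences, as in the proof of the Darmois--Skitovich theorem. As in \cite{BFGP}, a lemma of Friedman and Russo controls the Peirce-1 components. We use neither a Gleason type theorem nor the main results of \cite{BFGP}.

\subsection{Preliminaries}

The facts collected here are standard; see \cite{Chu,FR,Ka}. A \emph{JB$^*$-triple} is a complex Banach space $E$ with a continuous product $\{a,b,c\}$, symmetric and bilinear in $(a,c)$ and conjugate linear in $b$, subject to three axioms. Writing $L(a,b)x=\{a,b,x\}$, one requires that
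$$[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),$$
that $L(a,a)$ be hermitian with nonnegative spectrum, and that $\|\{a,a,a\}\|=\|a\|^3$. We put $Q(a)x=\{a,x,a\}$, $a^{[1]}=a$ and $a^{[2k+1]}=Q(a)a^{[2k-1]}$, and we call $a^{[3]}$ the \emph{cube} of $a$. Odd powers multiply by adding exponents. The space $\ell_\infty(E)$ of bounded sequences is again a JB$^*$-triple. A \emph{JBW$^*$-triple} is a JB$^*$-triple with a predual. Its product is separately weak$^*$ continuous \cite{BT}, and $E^{**}$ is a JBW$^*$-triple containing $E$ as a subtriple \cite{Di}.\smallskip

We write $a\perp b$ if $L(a,b)=0$. This relation is symmetric, and it is equivalent to $\{a,b,b\}=0$ \cite[Lemma 1.1]{BFGMP}. In particular, $a\perp a$ only for $a=0$. The set $a^\perp$ of elements orthogonal to $a$ is a closed subspace, weak$^*$ closed in a JBW$^*$-triple, and $Q(b)E\subseteq a^\perp$ whenever $b\in a^\perp$.\smallskip

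A \emph{tripotent} is an element $e$ with $e^{[3]}=e$. It splits $E$ into the eigenspaces $E_j(e)=\ker(L(e,e)-\frac j2)$, $j=0,1,2$, with contractive projections $P_j(e)$. One has $P_2(e)=Q(e)^2$, $Q(e)^3=Q(e)$ and $E_0(e)=e^\perp$. The \emph{Peirce rules} say that $E_2(e)\perp E_0(e)$ and $\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e)$, the last space being zero for an index outside $\{0,1,2\}$. They imply that
\begin{equation}\label{eq Peirce}
P_2(e)Q(c)=Q(e)\quad\text{whenever } c-e\perp e.
\end{equation}
The space $E_2(e)$ is a JB$^*$-algebra with unit $e$, product $\{a,e,b\}$ and involution $Q(e)$. Its self-adjoint part $E_2(e)_{sa}$ carries the usual order, and
$$R(e):=\tfrac12\big(Q(e)^2+Q(e)\big)$$
is a contractive real linear projection of $E$ onto $E_2(e)_{sa}$. For a projection $p$ of the algebra $E_2(e)$ we have $R(p)=P_2(p)R(e)$. In a JBW$^*$-triple, $R(e)$ is weak$^*$ continuous and the positive cone of $E_2(e)$ is weak$^*$ closed. We need two results of Friedman and Russo.
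\begin{enumerate}
\item[(F1)] If $\|w\|=1$ and $P_2(e)w=e\ne0$, then $P_1(e)w=0$ \cite[Lemma 1.6]{FR}.
\item[(F2)] For each norm-one $\omega\in E^*$ there is a tripotent $s\in E^{**}$ such that $\omega=\omega P_2(s)$ and $\omega$ is a faithful normal state of $E_2^{**}(s)$ \cite[Proposition 2]{FR}.
\end{enumerate}

Let $\|a\|\le1$. There is a triple homomorphism $f\mapsto f(a)$ from $C_0((0,1])$ onto the closed subtriple $E_a$ generated by $a$ which sends the function $t$ to $a$ \cite{Ka}. Its bitranspose defines $f(a)\in E^{**}$ for bounded Borel functions $f$ on $(0,1]$, and turns bounded pointwise convergence of sequences into weak$^*$ convergence. The constant function $1$ gives the \emph{range tripotent} $r(a)$. Real functions give self-adjoint elements of $E_2^{**}(r(a))$, and characteristic functions $\chi_B$ give projections. The function $t^{1/3^n}$ gives the unique element $a^{[1/3^n]}$ whose $3^n$-th power is $a$. These roots converge weak$^*$ to $r(a)$.\smallskip

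A \emph{real JB$^*$-triple} is a closed real subtriple of a JB$^*$-triple, and a \emph{real JBW$^*$-triple} is a weak$^*$ closed real subtriple of a JBW$^*$-triple \cite{IKR}. Without the word ``real'', triples and linear maps are complex. Triple homomorphisms are contractive \cite[Lemma 1]{BDH}. By complexification \cite[Proposition 2.2]{IKR}, so are real linear triple homomorphisms between real JB$^*$-triples.

\section{Generalities on nonexpansive maps preserving cubes}

A map between real or complex JB$^*$-triples will be called \emph{admissible} if it satisfies \eqref{eq admissible}. Part $(a)$ of the first lemma is essentially contained in \cite[Lemma 2.1]{BFGP}.

\begin{lemma}\label{l basic}
\begin{enumerate}[$(a)$]
\item Let $\mathcal C$ be a set of cube preserving real linear contractions between two real or complex JB$^*$-triples. Then every 2-local $\mathcal C$ map $T$ is admissible. If the members of $\mathcal C$ are complex linear, then also $T(ix)=iT(x)$ for all $x$.
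\item Let $T:E\to F$ be an admissible map between JB$^*$-triples and let $\|x\|\le1$. Then $T(x^{[1/3^n]})\to r(T(x))$ in the weak$^*$ topology of $F^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, use $\Phi_{x,sx}$, $\Phi_{x,y}$, $\Phi_{x,x^{[3]}}$ and $\Phi_{x,ix}$. In $(b)$ we have $\|T(x)\|\le1$ because $T(0)=0$. The $3^n$-th power of $T(x^{[1/3^n]})$ is $T(x)$, so $T(x^{[1/3^n]})=T(x)^{[1/3^n]}$.
\end{proof}

The next two lemmas convert norm estimates into algebraic information.

\begin{lemma}\label{l face}
Let $e$ be a tripotent in a JB$^*$-triple $F$, and let $w\in F$.
\begin{enumerate}[$(a)$]
\item If $\|w\|\le1$ and $R(e)w=e$, then $w-e\perp e$.
\item If $\|te+w\|\le t+o(1)$ as $t\to+\infty$, then $R(e)w\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $e\ne0$. Let $\varphi$ be any state of $F_2(e)$. In $(a)$, write $P_2(e)w=e+ik$ with $k$ self-adjoint. Then $1+\varphi(k)^2=|\varphi(P_2(e)w)|^2\le1$. Hence $k=0$, and (F1) gives $w-e\in F_0(e)$. In $(b)$ we have $t+\varphi(R(e)w)\le\|te+w\|\le t+o(1)$, so $\varphi(R(e)w)\le0$.
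\end{proof}

\begin{lemma}\label{l hermitian}
Let $a$ be a norm-one element of a JB$^*$-triple $E$. Put
$$K_a=\{\omega\in E^*:\|\omega\|=\omega(a)=1\},\qquad H_a=\{h\in E:\omega(h)\in\R\text{ for all }\omega\in K_a\}.$$
Then $E=H_a+iH_a$, and each $h\in H_a$ satisfies $\|ta+ih\|\le t+o(1)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Take $\omega\in K_a$ and let $s$ be as in (F2). The element $s-R(s)a$ is positive and is annihilated by $\omega$, so it is zero. Lemma \ref{l face}$(a)$ gives $a-s\perp s$. By \eqref{eq Peirce}, $\omega(Q(a)x)=\omega(Q(s)x)=\overline{\omega(x)}$ for every $x\in E$. Thus $x+Q(a)x\in H_a$ and $x-Q(a)x\in iH_a$, which proves the first claim.

Suppose that $\|t_na+ih\|\ge t_n+\varepsilon$, where $\varepsilon>0$ and $t_n\to+\infty$. Choose norm-one functionals $\omega_n$ with $\omega_n(t_na+ih)=\|t_na+ih\|$. Then $\omega_n(a)\to1$ and $\re\omega_n(ih)\ge\varepsilon$. A weak$^*$ cluster point $\omega$ of $(\omega_n)$ belongs to $K_a$ and satisfies $\re\omega(ih)\ge\varepsilon$. So $h\notin H_a$.
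\end{proof}

We shall use two criteria for additivity. The first reduces it to an orthogonality relation.

\begin{lemma}\label{l three terms}
Let $T$ be a map from a real vector space into a JB$^*$-triple such that $T(-x)=-T(x)$ and $T(x+y)-T(x)-T(y)\perp T(x)$ for all $x,y$. Then $T$ is additive.
\end{lemma}

\begin{proof}
Let $x+y+z=0$ and $d=T(x)+T(y)+T(z)$. Since $-d=T(x+y)-T(x)-T(y)$, we have $d\perp T(x)$. The roles of $x,y,z$ are symmetric, so $d$ is also orthogonal to $T(y)$ and to $T(z)$. Adding these relations gives $d\perp d$, that is, $d=0$.
\end{proof}

The second is an elementary fact about Fr\'echet's functional equation. We write $\Delta_yg(x)=g(x+y)-g(x)$; the operators $\Delta_y$ commute.

\begin{lemma}\label{l differences}
Let $g$ be a Lipschitz map between real normed spaces with $g(0)=0$, and let $n\ge2$. If $\Delta_{y_1}\cdots\Delta_{y_n}g=0$ for all $y_1,\dots,y_n$, then $g$ is real linear.
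\end{lemma}

\begin{proof}
For $n=2$ the hypothesis says that $g$ is additive, and $g$ is continuous. Let $n\ge3$. The map $G=\Delta_{y_3}\cdots\Delta_{y_n}g$ is bounded, because $g$ is Lipschitz. All differences of $\Delta_{y_2}G$ vanish, so $\Delta_{y_2}G$ is a constant $c$. From $G(my_2)-G(0)=mc$ for $m\in\mathbb N$ we get $c=0$. Thus the hypothesis holds with $n-1$ in place of $n$, and induction applies.
\end{proof}

We begin the study of nonexpansive maps on a single complex line.

\begin{lemma}\label{l line}
Let $F$ be a JB$^*$-triple and let $J:\C\to F$ be real homogeneous and nonexpansive. Suppose that $e_\theta=J(e^{i\theta})$ is a tripotent for every $\theta\in\R$. Then $J$ is real linear, and
\begin{equation}\label{eq line}
R(e_\theta)J(z)=\re(e^{-i\theta}z)\,e_\theta\qquad(z\in\C,\ \theta\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{-i\theta}z=\alpha+i\beta$ with $\alpha,\beta\in\R$. As $t\to+\infty$,
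$$\|te_\theta+\alpha e_\theta-J(z)\|=\|J((t+\alpha)e^{i\theta})-J(z)\|\le|t-i\beta|=t+o(1).$$
Lemma \ref{l face}$(b)$ gives $R(e_\theta)J(z)\ge\alpha e_\theta$. Replacing $z$ by $-z$ gives the opposite inequality, and \eqref{eq line} follows.

Let $z=se^{i\theta}$ with $s>0$, and let $w\in\C$. The element $s^{-1}(J(z+w)-J(w))$ has norm at most one, and $R(e_\theta)$ sends it to $e_\theta$. By Lemma \ref{l face}$(a)$, $J(z+w)-J(w)-J(z)$ is orthogonal to $J(z)=se_\theta$. This is trivially true for $z=0$ as well, so Lemma \ref{l three terms} applies.
\end{proof}

The complex structure of the domain enters through the following proposition.

\begin{proposition}\label{p key}
Let $T:E\to W$ be a real homogeneous nonexpansive map from a JB$^*$-triple into a JBW$^*$-triple. Suppose that $a\in E$, $\|a\|\le1$, and that $e_\theta=T(e^{i\theta}a)$ is a tripotent for every $\theta\in\R$. Then $R(e_0)\circ T$ is real linear.
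\end{proposition}

\begin{proof}
We may suppose that $e_0\ne0$, and then $\|a\|=1$. Lemma \ref{l line} applies to $J(z)=T(za)$.\smallskip

\emph{Step 1: averaging.} For $x\in E$ and $z\in\C$ put $G_x(z)=T(x+za)-J(z)$. Then $G_0=0$ and $\|G_x(z)-G_y(z)\|\le\|x-y\|$; in particular, $G_x$ is bounded. Since $J$ is additive,
$$G_{x+wa}(z)=G_x(z+w)+J(w)\qquad(w\in\C).$$
Let $D_n\subset\C$ be the disc with centre $n^3$ and radius $n$, for $n\ge2$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define, using area measure,
$$S(x)=\text{w}^*\text{-}\lim_{\mathcal U}\ \frac1{|D_n|}\int_{D_n}G_x(z)\,dA(z).$$
The map $S:E\to W$ is nonexpansive and $S(0)=0$. For fixed $w$, the area of the symmetric difference of $D_n$ and $D_n+w$ is $o(|D_n|)$. Therefore
\begin{equation}\label{eq equivariant}
S(x+wa)=S(x)+J(w)\qquad(x\in E,\ w\in\C).
\end{equation}
Next, $\|T(x+za)-T(x)\|\le|z|$ and \eqref{eq line} imply
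$$R(e_0)G_x(z)\le R(e_0)T(x)+(|z|-\re z)\,e_0 .$$
On $D_n$ we have $|z|-\re z\le(\im z)^2/(2\re z)\le n^2/(2(n^3-n))$, which tends to zero. Hence
\begin{equation}\label{eq below}
R(e_0)S(x)\le R(e_0)T(x)\qquad(x\in E).
\end{equation}

\emph{Step 2: invariance.} Put $g_\theta=R(e_\theta)\circ S$. Let $x\in E$, $h\in H_a$ and $x'=x+ie^{i\theta}h$. By \eqref{eq equivariant} and Lemma \ref{l hermitian},
$$\|te_\theta+S(x')-S(x)\|=\|S(x'+te^{i\theta}a)-S(x)\|\le\|ta+ih\|\le t+o(1).$$
Lemma \ref{l face}$(b)$ yields $g_\theta(x')\le g_\theta(x)$. Replacing $(x,h)$ by $(x',-h)$ gives equality. Thus
\begin{equation}\label{eq invariant}
\Delta_yg_\theta=0\quad\text{for all }y\in ie^{i\theta}H_a.
\end{equation}

\emph{Step 3: elimination.} Since $e_\theta=\cos\theta\,e_0+\sin\theta\,e_{\pi/2}$, the operator $Q(e_\theta)$ is a combination of $1,\cos2\theta,\sin2\theta$ with fixed real linear operators as coefficients. So $R(e_\theta)$ is such a combination of $1,\cos2\theta,\sin2\theta,\cos4\theta,\sin4\theta$. For $\theta_j=j\pi/6$ and $k=0,1,2$ we have $\sum_{j=0}^5(-1)^je^{2ik\theta_j}=0$. Consequently,
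\begin{equation}\label{eq six}
\sum_{j=0}^5(-1)^jg_{\theta_j}=0.
\end{equation}
Let $y_1,\dots,y_5\in E$. By Lemma \ref{l hermitian}, $y_j=h_j+ik_j$ with $h_j,k_j\in H_a$. Set
$$y_j'=-\frac{ie^{i\theta_j}}{\sin\theta_j}\,h_j=h_j-i\cot\theta_j\,h_j\qquad(j=1,\dots,5).$$
By \eqref{eq invariant}, $\Delta_{y_j'}g_{\theta_j}=0$. Applying $\Delta_{y_1'}\cdots\Delta_{y_5'}$ to \eqref{eq six} therefore gives $\Delta_{y_1'}\cdots\Delta_{y_5'}g_0=0$. Now $y_j-y_j'\in iH_a$, and $g_0$ is invariant under translations by $iH_a$. Hence $\Delta_{y_1}\cdots\Delta_{y_5}g_0=0$, and $g_0$ is real linear by Lemma \ref{l differences}.

Both sides of \eqref{eq below} are now odd functions of $x$, so they are equal.
\end{proof}

An admissible map need not have any nonzero tripotent among its values. Passing to sequences removes this difficulty.

\begin{proposition}\label{p Peirce 2}
Let $T:E\to F$ be an admissible map between JB$^*$-triples, and let $x\in E$ with $\|x\|\le1$. Then $R(r(T(x)))\circ T:E\to F^{**}$ is real linear.
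\end{proposition}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define
$$\widetilde T:\ell_\infty(E)\to F^{**},\qquad \widetilde T((y_n)_n)=\text{w}^*\text{-}\lim_{\mathcal U}T(y_n).$$
This map is real homogeneous and nonexpansive. Let $a=(x^{[1/3^n]})_n$. We have $e^{i\theta}x^{[1/3^n]}=(e^{i\theta}x)^{[1/3^n]}$, so Lemma \ref{l basic}$(b)$ shows that $\widetilde T(e^{i\theta}a)$ is the tripotent $r(T(e^{i\theta}x))$. Apply Proposition \ref{p key} to $\widetilde T$ and restrict to constant sequences.
\end{proof}

We can now identify this real linear map on real functions of $x$.

\begin{lemma}\label{l calculus}
Let $T:E\to F$ be an admissible map between JB$^*$-triples, let $\|x\|\le1$, and put $X=T(x)$ and $e=r(X)$. Then $R(e)T(f(x))=f(X)$ for every real function $f\in C_0((0,1])$.
\end{lemma}

\begin{proof}
Let $f,g\in C_0((0,1])$ take their values in $(0,1]$. Put $e_f=r(T(f(x)))$ and $e_g=r(T(g(x)))$. The sequence $f^{1/3^n}-g^{1/3^n}$ is bounded and tends to zero pointwise, so it is weakly null in $C_0((0,1],\R)$. By Proposition \ref{p Peirce 2}, $R(e_f)\circ T$ is a bounded real linear map. Hence
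$$R(e_f)T\big(f(x)^{[1/3^n]}\big)-R(e_f)T\big(g(x)^{[1/3^n]}\big)\longrightarrow0\quad\text{weakly in }F^{**}.$$
By Lemma \ref{l basic}$(b)$, this sequence converges weak$^*$ to $e_f-R(e_f)e_g$. So $R(e_f)e_g=e_f$, and Lemma \ref{l face}$(a)$ gives $e_g-e_f\perp e_f$. By symmetry $e_g-e_f\perp e_g$, and therefore $e_f=e_g$.

Taking $g(t)=t$, we find that $e_f=e$, so $T(f(x))\in F_2^{**}(e)_{sa}$. By homogeneity, the real linear map $\Lambda=R(e)\circ T$ agrees with $T$ at $f(x)$ for every strictly positive $f\in C_0((0,1])$. This applies to $x+sx^{[2k-1]}$ and to its cube whenever $s\ge0$ and $k\ge1$, giving
$$\Lambda\big((x+sx^{[2k-1]})^{[3]}\big)=\big(X+s\Lambda(x^{[2k-1]})\big)^{[3]}.$$
Comparing the coefficients of $s$, we obtain
$$3\Lambda(x^{[2k+1]})=2\{X,X,\Lambda(x^{[2k-1]})\}+\{X,\Lambda(x^{[2k-1]}),X\}.$$
By induction, $\Lambda(x^{[2k-1]})=X^{[2k-1]}$ for all $k$. The odd real polynomials are dense in $C_0((0,1],\R)$, and the lemma follows.
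\end{proof}

The last result of this section supplies the hypothesis of Lemma \ref{l three terms}.

\begin{proposition}\label{p orthogonal}
Let $T:E\to F$ be an admissible map between JB$^*$-triples. Then $T(x+y)-T(x)-T(y)\perp T(x)$ for all $x,y\in E$.
\end{proposition}

\begin{proof}
By homogeneity we may suppose that $\|x\|\le1$. Put $X=T(x)$ and $e=r(X)$. For $y\in E$ and real $f\in C_0((0,1])$, let
$$\delta(y,f)=T(y+f(x))-T(y)-f(X).$$
Directly from the definition,
\begin{gather}
\delta(y,f+g)=\delta(y,f)+\delta(y+f(x),g),\label{eq cocycle}\\
\|\delta(y,f)-\delta(y,g)\|\le2\|f-g\|_\infty.\label{eq Lipschitz}
\end{gather}

\emph{Claim.} If $|f|=\|f\|_\infty$ on a Borel set $B\subseteq(0,1]$, then $\delta(y,f)\perp\chi_B(X)$ for every $y\in E$.\smallskip

We may suppose that $c=\|f\|_\infty>0$. For $\sigma=\pm1$ put
$$p_\sigma=\chi_{\{f=\sigma c\}}(X),\qquad w=\frac\sigma c\big(T(y+f(x))-T(y)\big),\qquad w'=\frac\sigma c\,f(X).$$
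Both $w$ and $w'$ have norm at most one. By Proposition \ref{p Peirce 2} and Lemma \ref{l calculus}, $R(e)w=w'=R(e)w'$. Hence $R(p_\sigma)w=R(p_\sigma)w'=P_2(p_\sigma)w'=p_\sigma$. Lemma \ref{l face}$(a)$ shows that $w-p_\sigma$ and $w'-p_\sigma$ are orthogonal to $p_\sigma$, and so is their difference $\frac\sigma c\delta(y,f)$. Thus $\delta(y,f)\perp p_1+p_{-1}$. Since $\chi_B(X)\in F_2^{**}(p_1+p_{-1})$, the claim follows.\smallskip

Fix $y\in E$ and $N\in\mathbb N$. For $n>N$ and $0\le k<N$ define
$$u_{k,n}(t)=\min\Big\{1,\,n\Big(t-\frac kN\Big)_+\Big\},\qquad f_n=\frac1N\sum_{k=0}^{N-1}u_{k,n},$$
$$B_n=(0,1]\setminus\bigcup_{k=0}^{N-1}\Big(\frac kN,\frac kN+\frac1n\Big).$$
Then $|f_n(t)-t|\le1/N$ on $(0,1]$, and the sets $B_n$ increase to $(0,1]$. The functions $u_{0,n}$ and $2u_{k,n}-u_{0,n}$ belong to $C_0((0,1])$, have norm one, and have modulus one on $B_n$. Moreover,
$$f_n=\frac1{2N}\sum_{k=0}^{N-1}\big(u_{0,n}+(2u_{k,n}-u_{0,n})\big).$$
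The claim and \eqref{eq cocycle} give $\delta(y,f_n)\perp\chi_{B_n}(X)$. Hence $\delta(y,f_n)\perp\chi_{B_m}(X)$ whenever $N<m\le n$.

Let $d_N\in F^{**}$ be a weak$^*$ cluster point of the bounded sequence $(\delta(y,f_n))_n$. Then $d_N\perp\chi_{B_m}(X)$ for all $m>N$. Since $\chi_{B_m}(X)\to e$ weak$^*$, we get $d_N\in F_0^{**}(e)$. By \eqref{eq Lipschitz}, the element $d=T(x+y)-T(y)-X$ satisfies $\|d-d_N\|\le2/N$. Letting $N\to\infty$, we conclude that $d\in F_0^{**}(e)$. As $X\in F_2^{**}(e)$, it follows that $d\perp X$.
\end{proof}

\section{2-local triple homomorphisms on a complex or on a real JB$^*$-triple}

We first solve Problem \ref{problem}. We then turn to real scalars, and close with examples which show the role of each hypothesis.

\subsection{2-local triple homomorphisms on a JB$^*$-triple}

The work of the previous section combines into the following theorem.

\begin{theorem}\label{t main}
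Let $T:E\to F$ be a map between JB$^*$-triples which is real homogeneous, nonexpansive and preserves cubes. Then $T$ is real linear. If in addition $T(ix)=iT(x)$ for all $x\in E$, then $T$ is a triple homomorphism.
\end{theorem}

\begin{proof}
Proposition \ref{p orthogonal} and Lemma \ref{l three terms} show that $T$ is additive, hence real linear. Under the additional assumption $T$ is complex linear. A complex linear map preserving cubes preserves triple products, because $2\{x,y,z\}$ is the coefficient of $\bar\lambda\mu$ in $(x+\lambda y+\mu z)^{[3]}$.
\end{proof}

Together with Lemma \ref{l basic}$(a)$, this gives the announced answer.

\begin{theorem}\label{t 2-local}
Let $E$ and $F$ be arbitrary JB$^*$-triples. Then every 2-local triple homomorphism $T:E\to F$ is linear and preserves triple products. \hfill$\Box$
\end{theorem}

\begin{corollary}\label{c algebras}
The 2-local triple homomorphisms from a C$^*$-algebra or a JB$^*$-algebra, unital or not, into a JB$^*$-triple are exactly the triple homomorphisms. \hfill$\Box$
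\end{corollary}

The conditions in Theorem \ref{t main} pass to limits. So in Theorem \ref{t 2-local} it is enough that, at any two points, $T$ can be approximated in norm by triple homomorphisms.

The next corollary complements Mori's theorem \cite[Theorem 2.1]{Mo}. He allows affine isometries as the maps $\Phi_{a,b}$, but needs many extreme points. We take the $\Phi_{a,b}$ real linear and need no extreme points.

\begin{corollary}\label{c isometries}
Let $E$ and $F$ be JB$^*$-triples, and let $T:E\to F$ agree at any two points with some surjective real linear isometry from $E$ onto $F$. Then $T$ is a real linear isometry. If these surjective isometries can be chosen complex linear, then $T$ is an isometric triple homomorphism.
\end{corollary}

\begin{proof}
Surjective real linear isometries between JB$^*$-triples preserve cubes \cite[Theorem 4.8]{IKR}. Clearly $T$ preserves distances, and Lemma \ref{l basic}$(a)$ and Theorem \ref{t main} give the rest.
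\end{proof}

\subsection{2-local real linear triple homomorphisms}

A real linear map which preserves cubes need not preserve triple products. The next result therefore needs an argument beyond Theorem \ref{t main}.

\begin{theorem}\label{t real linear}
Let $E$ and $F$ be (complex) JB$^*$-triples, and let $T:E\to F$ agree at any two points with some real linear triple homomorphism. Then $T$ is a real linear triple homomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{l basic}$(a)$ and Theorem \ref{t main}, $T$ is real linear and preserves cubes. Put $M(u)=2L(u,u)+Q(u)$. Linearizing $T(u^{[3]})=T(u)^{[3]}$ gives
\begin{equation}\label{eq M}
T(M(u)b)=M(Tu)Tb\qquad(u,b\in E).
\end{equation}
Since $M(u)u^{[2k-1]}=3u^{[2k+1]}$, the map $T$ preserves all odd powers.

Fix $x\in E$ with $\|x\|\le1$ and put $\Phi=\Phi_{x,ix}$. The maps $T$ and $\Phi$ agree on the odd powers of $x$ and of $ix$, hence on $E_x$. Let $\Phi_\pm(u)=\frac12(\Phi(u)\mp i\Phi(iu))$, so that $\Phi(\lambda u)=\lambda\Phi_+u+\bar\lambda\Phi_-u$ for $\lambda\in\C$. Comparing the coefficients of $\lambda\mu\bar\nu$ in
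$$\Phi\{\lambda u,\mu v,\nu v\}=\{\Phi(\lambda u),\Phi(\mu v),\Phi(\nu v)\}$$
gives $\{\Phi_+u,\Phi_-v,\Phi_-v\}=0$. So the ranges of $\Phi_+$ and $\Phi_-$ are orthogonal.

For $u\in E_x$ we have $Tu=\Phi_+u+\Phi_-u$ and $T(iu)=i\Phi_+u-i\Phi_-u$. By orthogonality, $M(Tu)-M(T(iu))=2Q(\Phi_+u)+2Q(\Phi_-u)$. Since $M(u)-M(iu)=2Q(u)$, identity \eqref{eq M} yields
\begin{equation}\label{eq Q}
T(Q(u)b)=Q(\Phi_+u)Tb+Q(\Phi_-u)Tb\qquad(u\in E_x,\ b\in E).
\end{equation}

Let $0<\varepsilon<1$, and let $a,c\in E_x$ correspond to the functions $(t-\varepsilon)_+$ and $\min\{1,t/\varepsilon\}$. Consider the real linear map
$$\Theta(b)=Q(Ta)Tb-T(Q(a)b)=2\{\Phi_+a,Tb,\Phi_-a\},$$
where the second equality comes from \eqref{eq Q}. If $Q(a)b=0$, then $Q(Ta)Tb=\Phi_{a,b}(Q(a)b)=0$, so $\Theta(b)=0$. If $b\in Q(c)E$, then \eqref{eq Q} expresses $Tb$ as the sum of an element orthogonal to $\Phi_-a$ and an element orthogonal to $\Phi_+a$. So again $\Theta(b)=0$.

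The tripotent $s=\chi_{(\varepsilon,1]}(x)$ satisfies $a\in E_2^{**}(s)$ and $c-s\perp s$. By the Peirce rules $Q(a)=Q(a)P_2(s)$. By \eqref{eq Peirce},
$$P_2(s)Q(c)^2=Q(s)Q(c)=Q(s)P_2(s)Q(c)=P_2(s).$$
Thus $b-Q(c)^2b\in\ker Q(a)$ for all $b\in E$. It follows that $E=\ker Q(a)+Q(c)E$ and $\Theta=0$. Letting $\varepsilon\to0$ gives $T\{x,b,x\}=\{Tx,Tb,Tx\}$. Homogeneity and polarization in $x$ complete the proof.
\end{proof}

Without a complex structure on the domain we need tripotents. The following argument adapts Mori's proof of \cite[Theorem 2.1]{Mo} from extreme points to tripotents. It also gives a short proof of \cite[Theorem 3.8]{BFGP}.

\begin{theorem}\label{t real JBW}
Let $T:E\to F$ be a map from a real JBW$^*$-triple into a real JB$^*$-triple which agrees at any two points with some real linear triple homomorphism. Then $T$ is a real linear triple homomorphism.
\end{theorem}

\begin{proof}
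Enlarging $F$, we may suppose that it is a complex JB$^*$-triple. The map $T$ is admissible by Lemma \ref{l basic}$(a)$. Since $E$ is weak$^*$ closed in a JBW$^*$-triple, it contains the spectral tripotents of its elements. So the real linear combinations of mutually orthogonal tripotents are norm dense in $E$.

Fix a tripotent $e\in E$ and $y\in E$, and put $\gamma(t)=T(y+te)$. For $s<t$, the quotient $v_{s,t}=(\gamma(t)-\gamma(s))/(t-s)$ is the image of $e$ under $\Phi_{y+se,y+te}$, hence a tripotent. Let $r<s<t$, $\alpha=(s-r)/(t-r)$ and $v=v_{r,t}$. Then
$$v=\alpha v_{r,s}+(1-\alpha)v_{s,t}.$$
Both $R(v)v_{r,s}$ and $R(v)v_{s,t}$ are at most $v$, so both equal $v$. By Lemma \ref{l face}$(a)$, the elements $w_1=v_{r,s}-v$ and $w_2=v_{s,t}-v$ are orthogonal to $v$. They are tripotents, because $v+w_j=(v+w_j)^{[3]}=v+w_j^{[3]}$. Their norms therefore lie in $\{0,1\}$, and $\alpha w_1=-(1-\alpha)w_2$ forces $w_1=0$ unless $\alpha=\frac12$. By continuity, $\gamma$ is affine on $[r,t]$, hence on $\R$. Its slope is $T(e)$, because $\|\gamma(t)-tT(e)\|\le\|y\|$. We have shown that $T(y+te)=T(y)+tT(e)$. By iteration and density, $T$ is real linear.

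For a tripotent $e$, the space $E$ is the sum of the eigenspaces of $Q(e)$ for $1$, $-1$ and $0$. If $Q(e)y=\mu y$, then $Q(Te)Ty=\Phi_{e,y}(Q(e)y)=\mu Ty$. Hence $TQ(e)=Q(Te)T$. If $a=\sum_j\lambda_je_j$ with real $\lambda_j$ and mutually orthogonal tripotents $e_j$, then
$$Q(a)=\sum_j\lambda_j^2Q(e_j)+\frac12\sum_{j<k}\lambda_j\lambda_k\big(Q(e_j+e_k)-Q(e_j-e_k)\big).$$
The elements $e_j\pm e_k$ are tripotents, and the same expansion holds for $Q(Ta)$ in terms of the $Te_j$. So $TQ(a)=Q(Ta)T$. Density and polarization finish the proof.
\end{proof}

\subsection{Sharpness of the hypotheses}

Aarnes' nonlinear quasi-states show that Theorem \ref{t real JBW} does not extend to all real JB$^*$-triples. They also show that the domain must be complex in Theorems \ref{t main} and \ref{t real linear}.

\begin{example}\label{e Aarnes}
Let $\Omega=[0,1]^2$. For $f\in C(\Omega,\R)$, let $A(f)$ be the closed subalgebra generated by $f$ and $1$. Aarnes \cite{Aa1,Aa2} constructed a nonadditive function $\zeta:C(\Omega,\R)\to\R$ whose restriction to every $A(f)$ is a unital algebra homomorphism (a nonlinear \emph{simple quasi-state}). We check that $\zeta$ agrees at any two functions $f,g$ with a point evaluation. Point evaluations are triple homomorphisms of real JB$^*$-triples.

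For $\varepsilon>0$ put $u=(\varepsilon-|f-\zeta(f)|)_+$ and $v=(\varepsilon-|g-\zeta(g)|)_+$. Characters commute with the continuous functional calculus, so $\zeta(u)=\zeta(v)=\varepsilon$. If $uv=0$, then $u$ and $v$ are the positive and negative parts of $u-v$. They then lie in $A(u-v)$, and $0=\zeta(uv)=\varepsilon^2$, which is absurd. So at some point of $\Omega$ both $|f-\zeta(f)|$ and $|g-\zeta(g)|$ are less than $\varepsilon$. By compactness, there is a point at which both vanish.
\end{example}

None of the three conditions in \eqref{eq admissible} is redundant.

\begin{example}\label{e sharp}
The map $z\mapsto z/\max\{1,|z|\}$ on $\C$ is nonexpansive, preserves cubes and commutes with unimodular scalars, but it is not additive.

Next, regard the Hilbert space $\C^2$ as a JB$^*$-triple, so that $x^{[3]}=\|x\|^2x$. For $0<\varepsilon<1$ put $T_\varepsilon(0)=0$ and
$$T_\varepsilon(x)=e^{i\varepsilon q(x)}x,\qquad q(x)=|x_1|^2/\|x\|^2\qquad(x\ne0).$$
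This map is complex homogeneous and preserves cubes. It is $(1+\varepsilon)$-Lipschitz, since $\|\nabla q(x)\|=2|x_1||x_2|/\|x\|^3\le1/\|x\|$. It is not additive, as its values at $(1,0)$, $(0,1)$ and $(1,1)$ show. Finally, $(1+\varepsilon)^{-1}T_\varepsilon$ is complex homogeneous and nonexpansive, but not additive.
\end{example}

The linearity theorem of Cabello and Peralta \cite{CP} holds for \emph{weak-2-local} maps: for all $a,b$ and each functional $\phi$ on the range, one only asks that $\phi\circ T$ agree at $a$ and $b$ with $\phi\circ\Phi$ for some $\Phi\in\mathcal C$. Theorem \ref{t 2-local} has no such extension.

\begin{example}
Let $T:\C^2\to\C^3$ be $(1+\varepsilon)^{-1}T_\varepsilon$ followed by the inclusion of $\C^2$ in the Hilbert space $\C^3$. Take $a,b\in\C^2$ and $\phi=\langle\cdot,\eta\rangle$ with $\|\eta\|=1$. For $\alpha,\beta\in\C$,
$$|\alpha\phi(Ta)+\beta\phi(Tb)|\le\|T(\alpha a)-T(-\beta b)\|\le\|\alpha a+\beta b\|.$$
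So there is $\xi\in\C^2$ with $\|\xi\|\le1$ such that $\langle\cdot,\xi\rangle$ agrees with $\phi\circ T$ at $a$ and $b$. Choose a unitary $U$ on $\C^3$ sending $(\xi,(1-\|\xi\|^2)^{1/2})$ to $\eta$. Its restriction $\Phi$ to $\C^2$ is a triple homomorphism with $\phi\circ\Phi=\langle\cdot,\xi\rangle$. Thus $T$ is a nonlinear weak-2-local triple homomorphism.
\end{example}

\end{document}
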